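\documentclass[12pt]{amsproc}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\intr}{\operatorname{int}}

\begin{document}
\title[Kakeya and Nikodym sets of minimal dimension]{On Kakeya and Nikodym sets of minimal dimension in curved space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{42B25, 28A78, 53C22}
\keywords{Kakeya set, Nikodym set, Hausdorff dimension, geodesics.}

\begin{abstract}
We show that in every dimension $d\ge3$ the Kakeya and Nikodym conjectures fail by the largest possible margin after an arbitrarily small smooth change of the metric, even when no arc of the geodesics may be discarded. For a Schwartz class perturbation of $\R^d$ we construct a set of Hausdorff dimension $\lceil (d+1)/2\rceil$ containing a complete geodesic in every direction. For a small perturbation of any complete metric of constant curvature we construct a set of the same dimension containing a punctured geodesic segment centered at each point of a set of positive measure. Earlier examples contained only a part of each geodesic. The proof uses metrics that are locally rotationally symmetric about a varying center, which lets us compress different arcs of one geodesic at different scales.
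\end{abstract}
\maketitle

\section{Introduction}
In this paper, we determine how small a Nikodym set in a smooth Riemannian manifold can be, and we answer the same question for Kakeya sets of complete geodesics in asymptotically Euclidean space. In both cases the least Hausdorff dimension is
\[k=\Big\lceil\frac{d+1}{2}\Big\rceil,\]
and it is attained by metrics arbitrarily close to constant curvature. The letter $k$ has this meaning throughout.

Besicovitch \cite{besicovitch} found planar null sets with a segment in every direction. Nikodym \cite{nikodym} found a subset of the square of full measure, each point of which lies on a line that meets the set nowhere else. On a manifold $(M^d,g)$, we call $E$ a \emph{Nikodym set} if there are a set $B$ of positive measure and an $\alpha>0$ such that each $x\in B$ has a unit speed geodesic $\gamma$ with
\begin{equation}\label{I1}
\gamma(0)=x,\qquad \gamma(t)\in E\quad\text{for all }0<|t|\le\alpha .
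\end{equation}
In $\R^d$, the Kakeya and Nikodym conjectures say that sets of these two kinds have dimension $d$.

Wolff \cite{wolff} obtained the lower bound $(d+2)/2$. It was carried over to manifolds of constant curvature by Sogge \cite{sogge} for $d=3$ and by Xi \cite{xi} for all $d$. Gao, Liu and Xi \cite{glx} then reduced the constant curvature problem to the Euclidean one. The Euclidean problem was solved by Wang and Zahl \cite{wz} for $d=3$, and in all dimensions in a recent manuscript of OpenAI \cite{openai}. Building on that manuscript and on Nadjimzadah's lifting method \cite{nad}, He and Jian \cite{hj} proved full dimension for curved Kakeya and Nikodym sets under Bourgain's condition. For analytic metrics, that condition forces constant curvature \cite{dggz}.

For general families of curves, the known lower bound for the dimension is $k$. It is due to Minicozzi and Sogge \cite{ms} and Wisewell \cite{wisewell} in odd dimensions, and to Bourgain and Guth \cite{bg} in even dimensions. Following Bourgain's examples \cite{bourgain}, Minicozzi and Sogge \cite{ms} constructed metrics for which the geodesics of a $k$-dimensional submanifold eventually leave it and fill an open set. Sogge, Xi and Xu \cite{sxx} produced this behavior by perturbing any metric that has a totally geodesic submanifold of dimension $k$.

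These examples settle the universal estimates for the maximal function. They also give small ``Nikodym-type'' sets, which are only required to contain a proportion $\lambda<1$ of each geodesic. They do not give \eqref{I1}: the geodesic leaves the submanifold before reaching $x$, and the omitted arcs fill a set of positive measure. This leaves room for the hope that sets satisfying \eqref{I1} have full dimension on every smooth manifold, because close to $x$ the metric is nearly flat. We show that this is not so.

Fix a positive nondecreasing function $h$ with $h(r)/r^k\to0$ as $r\to0$, and let $\mathcal H^h$ be the corresponding Hausdorff measure. If $h(r)=r^k/\log(1/r)$ for small $r$, then $\mathcal H^h(E)=0$ implies $\dim_HE\le k$.

\begin{theorem}\label{THM1}
Let $d\ge3$. Every neighborhood of $0$ in the real Schwartz space $\mathcal S(\R^d)$ contains a function $u$ with the following property. There is a Borel set $E\subset\R^d$ with $\mathcal H^h(E)=0$ which contains, for every $\theta\in S^{d-1}$, a complete geodesic $\gamma$ of $e^{2u}|dx|^2$ with
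\[\lim_{t\to-\infty}\gamma'(t)=\theta .\]
\end{theorem}

\begin{theorem}\label{THM2}
Let $(M^d,g_0)$, $d\ge3$, be complete and of constant curvature. Let $\Omega\subset M$ be bounded and open, let $2\alpha>0$ be less than the injectivity radius on $\overline\Omega$, and let $\epsilon>0$. Then there are a smooth function $u$ which vanishes outside $\Omega$ and is arbitrarily small in $C^\infty$, a compact set $B\subset\Omega$ with $|\Omega\setminus B|<\epsilon$, and a Borel set $E$ with $\mathcal H^h(E)=0$, such that every $x\in B$ has a geodesic of $e^{2u}g_0$ satisfying \eqref{I1}. Moreover, $u$ vanishes to infinite order on $B$.
\end{theorem}

The universal lower bound quoted above shows that $k$ cannot be lowered in either theorem. In Theorem \ref{THM1} one cannot take $u$ compactly supported, since $E$ would then contain a Euclidean Kakeya set. Theorem \ref{THM2} gives examples with positive curvature and with negative curvature.

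Two limitations should be stated. Our metrics are neither analytic nor generic, and we do not decide whether Nikodym sets have full dimension for metrics of those two kinds. Also, $B$ has nearly full measure in $\Omega$, but not full measure.

The proofs use three observations. First, if the metric is rotationally symmetric near each point, about a center that may depend on the point, then \emph{every} short geodesic arc lies in a totally geodesic $k$-dimensional submanifold. Second, this class of metrics is flexible enough to make the geodesics of such submanifolds spread out as in \cite{ms}. Third, once this happens, an arbitrarily small change in the choice of geodesics puts a prescribed arc of each of them into finitely many submanifolds. So we can treat the arcs one after another, at ever finer scales, without undoing the previous steps. This last scheme is modeled on the classical iterative constructions of Davies \cite{davies} and Falconer \cite{falconer}; see also K\"orner \cite{korner}. None of the Kakeya estimates mentioned above is used in the constructions.

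Section 2 proves Theorem \ref{THM1}, by placing the perturbations farther and farther away. Section 3 proves Theorem \ref{THM2}. There the perturbations have to accumulate at every point of $B$, so those made for one geodesic lie in the way of the others, and the order of the steps must be changed.

\section{Kakeya sets in asymptotically Euclidean space}
In this section, $g_u=e^{2u}|dx|^2$, and a $k$-plane is an affine subspace of dimension $k$.

\subsection{Preliminaries}
Call an open set \emph{$\eta$-small} if it is a countable union of open balls $D_i$ with $\sum h(\operatorname{diam}D_i)<\eta$. Since $h(r)=o(r^k)$, a finite union of $k$-dimensional submanifolds lies in an $\eta$-small set for every $\eta>0$. If $U_j$ is $2^{-j}$-small, then
\begin{equation}\label{K1}
E=\bigcap_{n\ge1}\bigcup_{j\ge n}U_j\qquad\text{satisfies}\qquad\mathcal H^h(E)=0 .
\end{equation}

Call a subset of a manifold \emph{thin} if it is covered by countably many smooth hypersurfaces. If a smooth function $F$ vanishes to infinite order nowhere, then its zero set is thin. Indeed, each zero lies in one of the sets $\{\partial^\beta F=0,\ \nabla\partial^\beta F\ne0\}$.

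Let $\mathcal L=\{(\theta,z):\theta\in S^{d-1},\ z\perp\theta\}$ be the manifold of oriented lines, and let $\pi(\theta,z)=\theta$. For $u\in\mathcal S$, the metric $g_u$ is complete and its geodesic equation is
\begin{equation}\label{K2}
\gamma''=-2(\nabla u\cdot\gamma')\gamma'+|\gamma'|^2\nabla u .
\end{equation}
For $\ell=(\theta,z)$ there is a unique unit speed geodesic $\gamma^u_\ell:\R\to\R^d$ with
\[\gamma^u_\ell(t)-z-t\theta\to0,\qquad(\gamma^u_\ell)'(t)\to\theta\qquad(t\to-\infty),\]
and $\gamma_\ell^u(t)$ is continuous in $(u,\ell,t)$. This follows in the usual way by integrating \eqref{K2} from $-\infty$ and using the contraction mapping principle on a half-line.

We say that $u$ is \emph{radial on} an open set $O$ if there is a point $p\notin O$ such that $u$ is a function of $|x-p|$ on $O$. Let $\mathcal R$ be the class of $u\in C_c^\infty(\R^d)$ that are radial on a neighborhood of each point. Clearly $0\in\mathcal R$. A \emph{shell} is a set $\{\rho_1\le|x-p|\le\rho_2\}$ with $0<\rho_1<\rho_2$. We remain in $\mathcal R$ if we add to $u\in\mathcal R$ finitely many smooth radial functions, supported in shells which are disjoint from each other and from $\supp u$.

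\begin{lemma}\label{lemma1}
Let $u$ be radial on $O$ about $p$, and let $\Pi$ be an affine subspace containing $p$. A geodesic arc in $O$ which is tangent to $\Pi$ at one point lies in $\Pi$.
\end{lemma}
\begin{proof}
On $O$ the vector $\nabla u(x)$ is parallel to $x-p$. Hence \eqref{K2} restricts to an equation on $\Pi\cap O$, and the claim follows from uniqueness of solutions.
\end{proof}

\subsection{Transversality argument}
The geodesics of a $k$-plane depend on $2k-2\ge d-1$ parameters, so there are enough of them to have an open set of directions. We now describe when they do.

\begin{lemma}\label{lemma2}
Let $T\subset\R^n\oplus\R^n$ be a subspace with $\dim T\ge n$. Then there is a symmetric matrix $S$ such that $(\xi,\eta)\mapsto\eta-S\xi$ maps $T$ onto $\R^n$.
\end{lemma}
\begin{proof}
We may assume $\dim T=n$. Let $K=\{\xi:(\xi,0)\in T\}$, and let $K'$ be the orthogonal complement of the projection of $T$ to the second factor. These spaces have the same dimension $c$. Write $K=K_0\oplus K_1$ and $K'=K_0\oplus K_2$ with $K_0=K\cap K'$.

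On the direct sum $K_0\oplus K_1\oplus K_2$, take the symmetric form which is the inner product on $K_0$, pairs $K_1$ perfectly with $K_2$, and has all other blocks zero. Extend it to $\R^n$. We obtain a symmetric $H$ for which $\langle H\xi,\xi'\rangle$ is nondegenerate on $K\times K'$. For $S=sH$, the determinant of our map is $s^c(C+O(s))$ with $C\neq0$. So any small $s\ne0$ will do.
\end{proof}

Let $\supp u\subset B(0,R)$ and fix $t_*<-R-1$. Then $\gamma^u_\ell(t)=z+t\theta$ for $t\le t_*+1$. We identify $T_\ell\mathcal L$ with the space of normal Jacobi fields $Y$ along $\gamma_\ell^u$, and hence with $\theta^\perp\oplus\theta^\perp$ by $Y\mapsto(Y(t_*),Y'(t_*))$. Let $\mathcal B$ be the vector bundle over $\mathcal L$ of pairs $(\ell,S)$, where $S$ is a symmetric operator on $\theta^\perp$. Put $\Lambda_S=\{(\xi,S\xi)\}\subset T_\ell\mathcal L$.

Suppose that $\mathcal W\subset\mathcal L$ is open, $J^*$ is a compact interval, $u$ is radial on $O$ about $p$, and $\gamma^u_\ell(J^*)\subset O$ for all $\ell\in\mathcal W$. For $\ell\in\mathcal W$, we call $(\ell,S)$ \emph{good} if there are a $k$-plane $\Pi$ and a submanifold $\mathcal N\subset\mathcal W$ through $\ell$ such that
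\begin{equation}\label{K3}
\gamma^u_{\ell'}(J^*)\subset\Pi\ \text{ for all }\ell'\in\mathcal N,\qquad T_\ell\mathcal N+\Lambda_S=T_\ell\mathcal L .
\end{equation}

\begin{lemma}\label{lemma3}
The pairs over $\mathcal W$ that are not good form a thin subset of $\mathcal B$.
\end{lemma}
\begin{proof}
Fix $t_0\in\intr J^*$. Lines near $\ell$ are smoothly parametrized by the point and the direction at which their geodesics cross a small transversal hypersurface through $\gamma^u_\ell(t_0)$. If the tangent line at time $t_0$ passes through $p$, the arc is radial by Lemma \ref{lemma1}. Radial arcs form a submanifold of dimension $d-1$ in a space of dimension $2d-2$. So the pairs over them form a thin set.

Near any other $\ell$ we can choose, smoothly in $\ell$, a $k$-plane $\Pi(\ell)$ containing $p$ and this tangent line. The geodesics near $\gamma^u_\ell$ that are tangent to $\Pi(\ell)$ near $\gamma^u_\ell(t_0)$ form a submanifold $\mathcal N$ of dimension $2k-2$. It satisfies the first condition in \eqref{K3} by Lemma \ref{lemma1}. Its tangent space $T(\ell)$ consists of the normal Jacobi fields with $Y(t_0)$ and $Y'(t_0)$ tangent to $\Pi(\ell)$, and so depends smoothly on $\ell$.

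The second condition in \eqref{K3} says that $(\xi,\eta)\mapsto\eta-S\xi$ maps $T(\ell)$ onto $\theta^\perp$. In smooth local frames, let $F(\ell,S)$ be the sum of the squares of the maximal minors of this map. For each $\ell$ it is a polynomial in $S$, and by Lemma \ref{lemma2} it is not the zero polynomial. Hence $\{F=0\}$ is thin.
\end{proof}
{\bf Remark:} For $u=0$ the pair $(\ell,0)$ is never good, because the lines in a $k$-plane have only a $(k-1)$-dimensional set of directions. The perturbations below are there to move $S$.

\subsection{Auxiliary perturbations}
Let $\{p_i\}=\{0,1,\ldots,d+1\}^d$. No nonzero polynomial of degree at most $d+1$ vanishes at all the $p_i$. Given $R'$, choose rapidly increasing radii $\rho_i$ so that the shells
\[A_i=\{\rho_i\le|x-p_i|\le\rho_i+1\}\]
are disjoint and each surrounds $\overline{B(0,R')}$. Let $\Psi$ be the space of functions $\psi=\sum_i\varphi_i(|x-p_i|)$ with $\varphi_i\in C_c^\infty((\rho_i,\rho_i+1))$. For fixed $\theta$, put
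\[f_\psi(z)=\int_{-\infty}^{t_*}\psi(z+t\theta)\,dt,\qquad z\in\theta^\perp,\ |z+t_*\theta|<R'.\]

\begin{lemma}\label{lemma4}
If $z_1,\ldots,z_d$ are distinct points in this range, then the vectors $\nabla f_\psi(z_j)$ and the symmetric matrices $\nabla^2f_\psi(z_j)$, $1\le j\le d$, can be prescribed arbitrarily by the choice of $\psi\in\Psi$.
\end{lemma}
\begin{proof}
Let $q_i$ be the projection of $p_i$ to $\theta^\perp$. The ray of integration crosses each shell once, so
\[f_\psi(z)=\sum_iF_i(|z-q_i|^2),\qquad F_i(s)=\int\frac{\varphi_i(\rho)\,\rho}{\sqrt{\rho^2-s}}\,d\rho .\]
For distinct numbers $s_n<\rho_i^2$, the functions $(X-s_n)^{-3/2}$ and $(X-s_n)^{-5/2}$ of $X$ are linearly independent on any interval to the right of $\rho_i^2$. To see this, continue a linear relation analytically down to the largest $s_n$ occurring in it. Thus $F_i'$ and $F_i''$ can be prescribed at finitely many points.

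Fix $j$. The condition
\begin{equation}\label{K4}
|z_j-q_i|\ne|z_{j'}-q_i|\quad\text{for all }j'\ne j
\end{equation}
says that $L(p_i)\ne0$, where $L$ is a product of $d-1$ nonconstant affine functions. For such $i$ we can make the $i$-th term have zero gradient and Hessian at every $z_{j'}$, $j'\neq j$. At $z_j$ its gradient and Hessian are
\[2F_i'\,(z_j-q_i),\qquad 2F_i'\,I+4F_i''\,(z_j-q_i)\otimes(z_j-q_i),\]
with $F_i'$ and $F_i''$ arbitrary.

It remains to check that, as $i$ ranges over \eqref{K4}, the vectors $z_j-q_i$ span $\theta^\perp$ and their squares span the symmetric matrices. If not, a nonzero linear or quadratic form $Q$ on $\theta^\perp$ vanishes at all these vectors. Writing $p^\perp$ for the projection of $p$ to $\theta^\perp$, the nonzero polynomial $Q(z_j-p^\perp)L(p)$ then has degree at most $d+1$ and vanishes at every $p_i$. This is impossible.
\end{proof}

\subsection{A key lemma}
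We can now compress one short arc of a geodesic in every direction.

\begin{lemma}\label{lemma5}
Let $u\in\mathcal R$, and let $\mathcal V\subset\mathcal L$ be bounded and open with $\pi(\mathcal V)=S^{d-1}$. Let $J$ be a compact interval such that $u$ is radial on a neighborhood of $\gamma^u_\ell(J)$ for each $\ell\in\mathcal V$. Given $R_0$, there are $v\in\mathcal R$, arbitrarily close to $u$ in $\mathcal S$ and equal to $u$ on $B(0,R_0)$, and finitely many $k$-planes, with the following property. For every $\theta\in S^{d-1}$ there is $\ell\in\mathcal V\cap\pi^{-1}(\theta)$ such that $\gamma^v_\ell(J)$ lies in one of these planes.
\end{lemma}
\begin{proof}
Choose $t_*<\min J-1$ as in Section 2.2. Choose $R'>\max(R,R_0)$ so that $B(0,R'-1)$ contains $\gamma^u_\ell([t_*-1,\max J+1])$ for all $\ell\in\overline{\mathcal V}$. We shall take
\[v=u_a=u+\sum_\mu a_\mu\psi_\mu\in\mathcal R,\]
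with finitely many $\psi_\mu\in\Psi$ and a small vector $a$.

For small $a$ and $\ell\in\overline{\mathcal V}$, the geodesic $\gamma^{u_a}_\ell$ follows a straight line near time $t_*$. Denote this line by $G_a(\ell)\in\mathcal L$. Since $u_a=u$ on $B(0,R')$,
\begin{equation}\label{K5}
\gamma^{u_a}_\ell(t)=\gamma^u_{G_a(\ell)}(t+\sigma_a(\ell)),\qquad t\in J .
\end{equation}
Here $G_a$ and $\sigma_a$ are smooth in $(a,\ell)$, with $G_0=\mathrm{id}$ and $\sigma_0=0$. In particular $G_a$ is a local diffeomorphism.

For fixed $\theta$ and small $a$, the formula $w_a(\gamma^{u_a}_{(\theta,z)}(t))=t$ defines a smooth function $w_a$ along the part $t\le t_*+1$ of these geodesics. The geodesics are normal to a distant hyperplane. So by Gauss' lemma they are the gradient lines of $w_a$, and $|\nabla w_a|=e^{u_a}$. Write $G_a(\ell)=(\theta',z')$, and let $S_a(\ell)$ be the Hessian of $w_a$ at $z'+t_*\theta'$, restricted to $\theta'^\perp$. Then
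\begin{equation}\label{K6}
dG_a(\ker d\pi)=\Lambda_{S_a(\ell)} .
\end{equation}
Put $\Phi(a,\ell)=(G_a(\ell),S_a(\ell))\in\mathcal B$.

We have $w_0(y)=\theta\cdot y$. Differentiating $|\nabla w_a|=e^{u_a}$ at $a=0$ gives $\theta\cdot\nabla\partial_{a_\mu}w=\psi_\mu$. Hence $\partial_{a_\mu}w=f_{\psi_\mu}(z)$ near time $t_*$. Since $w_0$ is linear, it follows that
\begin{equation}\label{K7}
\partial_{a_\mu}\theta'=\nabla f_{\psi_\mu}(z),\qquad\partial_{a_\mu}S_a=\nabla^2f_{\psi_\mu}(z)\qquad\text{at }a=0 .
\end{equation}

Now fix $\theta_0$ and choose $d$ distinct lines $(\theta_0,z_j)\in\mathcal V$. We can find neighborhoods $\mathcal W_j\subset\mathcal V$ of these lines and an interval $J^*$ with $J\subset\intr J^*$ to which Lemma \ref{lemma3} applies. Let $Z_j\subset\mathcal B$ be the thin set of pairs over $\mathcal W_j$ that are not good. For $c=(c_1,\ldots,c_d)\in(\R^d)^d$, let $\ell_j(\theta,c)$ be the line through $z_j+c_j$ with direction $\theta$. Consider the map
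\begin{equation}\label{K8}
(a,c,\theta)\longmapsto\big(\Phi(a,\ell_j(\theta,c))\big)_{j=1}^d\in\mathcal B^d .
\end{equation}
At $(0,0,\theta_0)$, the variables $c$ move the positions of the $d$ lines freely and change nothing else. By \eqref{K7} and Lemma \ref{lemma4}, finitely many $\psi_\mu$ suffice to move their directions and the matrices $S$ freely. So \eqref{K8} is a submersion at $(0,0,\theta)$ for all $\theta$ in a small closed cap about $\theta_0$. We take the cap so small that $\ell_j(\theta,0)\in\mathcal W_j$ on it.

Cover $S^{d-1}$ by finitely many such caps, and use all the corresponding $\psi_\mu$ together. For each cap, \eqref{K8} is a submersion whenever $(a,c)$ is small. The preimage of $Z_1\times\cdots\times Z_d$ is therefore covered by countably many submanifolds of codimension $d$. Since $\theta$ has only $d-1$ dimensions, its projection to the $(a,c)$ space has measure zero. Choose a small $(a,c)$ outside these finitely many null sets.

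For every $\theta$ there is now an $\ell\in\mathcal V\cap\pi^{-1}(\theta)$ for which $\Phi(a,\ell)$ is good. Let $\Pi$ and $\mathcal N$ be as in \eqref{K3}. By \eqref{K6}, the submanifold $G_a^{-1}(\mathcal N)$ is transversal at $\ell$ to the fiber of $\pi$. So $\pi$ maps its part near $\ell$ onto a neighborhood of $\theta$. By \eqref{K5}, all these lines $\ell'$ satisfy $\gamma^{u_a}_{\ell'}(J)\subset\Pi$, provided $a$ was taken so small that $J+\sigma_a\subset J^*$. Finitely many of these neighborhoods cover the sphere.
\end{proof}

\subsection{Completion of the proof}
Call a compact set $\Sigma\subset\mathcal L$ \emph{full} if $\pi(\intr\Sigma)=S^{d-1}$. Every open set that projects onto $S^{d-1}$ contains a full compact set.

\begin{lemma}\label{lemma6}
Let $u\in\mathcal R$, let $\Sigma$ be full, and let $T,\eta>0$. There are $v\in\mathcal R$ arbitrarily close to $u$, a full set $\Sigma'\subset\Sigma$ and an $\eta$-small set $U$ such that $\gamma^v_\ell([-T,T])\subset U$ for all $\ell\in\Sigma'$.
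\end{lemma}
\begin{proof}
For $v$ near $u$ and $\ell\in\Sigma$, the arcs $\gamma^v_\ell([-T,T])$ lie in a fixed ball $B(0,R_0-1)$ and have bounded Euclidean speed. Cover the closure of this ball by finitely many open subsets of $B(0,R_0)$ on which $u$ is radial. Using a Lebesgue number of this cover, split $[-T,T]$ into closed intervals $J_1,\ldots,J_N$ so short that each $\gamma_\ell^v(J_n)$ lies in one of these sets. Then Lemma \ref{lemma5} applies to every $J_n$ and to every $v\in\mathcal R$ that is near $u$ and equal to $u$ on $B(0,R_0)$.

Start with $v_0=u$ and $\Sigma_0=\Sigma$. Apply Lemma \ref{lemma5} to $v_{n-1}$, $\intr\Sigma_{n-1}$ and $J_n$ to get $v_n$. Enclose the resulting planes in an $\eta/N$-small set $U_n$. The set
\[\{\ell\in\intr\Sigma_{n-1}:\gamma^{v_n}_\ell(J_n)\subset U_n\}\]
is open and projects onto $S^{d-1}$, so it contains a full set $\Sigma_n$. By compactness, the inclusion $\gamma^v_\ell(J_n)\subset U_n$ persists for all $\ell\in\Sigma_n$ and all $v$ near $v_n$. We make the later perturbations small enough to preserve it. Finally take $v=v_N$, $\Sigma'=\Sigma_N$ and $U=\bigcup U_n$.
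\end{proof}

Fix a complete metric for the topology of $\mathcal S$. Let $u_0=0$, let $\Sigma_0=\{|z|\le1\}$, and let $\mathcal U_0$ be a closed neighborhood of $0$ inside the given one. Applying Lemma \ref{lemma6} repeatedly, we obtain $u_j\in\mathcal R$, full sets $\Sigma_j\subset\Sigma_{j-1}$, $2^{-j}$-small sets $U_j$, and closed neighborhoods $\mathcal U_j\subset\mathcal U_{j-1}$ of $u_j$ of diameter at most $2^{-j}$, such that
\[\gamma^v_\ell([-j,j])\subset U_j\qquad\text{for all }v\in\mathcal U_j,\ \ell\in\Sigma_j .\]
Let $u$ be the common point of the $\mathcal U_j$, and define $E$ by \eqref{K1}. For each $\theta$, the compact sets $\Sigma_j\cap\pi^{-1}(\theta)$ are nonempty and nested, so they have a common point $\ell$. Then $\gamma^u_\ell(t)\in U_j$ whenever $j\ge|t|$, and hence $\gamma^u_\ell(\R)\subset E$. This proves Theorem \ref{THM1}.

\section{Nikodym sets near spaces of constant curvature}
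In Lemma \ref{lemma6} we could change the metric once for each interval $J_n$, because the changes were made away from all the arcs under consideration. This is no longer possible. A new shell near one base point may meet the geodesics of other base points, and would force us to subdivide the intervals again. So we shall look for a single perturbation that works for almost all geodesics at once.

\subsection{Preliminaries}
Unless marked by $u$, distances, balls, volumes and exponential maps refer to $g_0$. Let $g_u=e^{2u}g_0$, with distance function $d_u$. We work in the Fr\'echet space of smooth functions vanishing outside $\Omega$. Fix a closed neighborhood $\mathcal U_0$ of $0$, as small as we wish, on which $|u|\le1/4$ and the injectivity radius of $g_u$ on $\overline\Omega$ exceeds $2\alpha$.

Let $\pi:SM\to M$ be the unit tangent bundle. For $\theta\in SM$, let $\gamma^u_\theta$ be the unit speed $g_u$-geodesic with initial direction $\theta$. It depends continuously on $(u,\theta)$.

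We now call $u$ \emph{radial on} $O$ if there is $p\notin O$ such that $O$ lies in a ball about $p$ of radius less than the injectivity radius at $p$, and $u$ is a function of $\dist(\cdot,p)$ on $O$. Let $\mathcal R$ be the class of $u\in C_c^\infty(\Omega)\cap\intr\mathcal U_0$ that are radial near each point of $M$. Shells are defined using $\dist(\cdot,p)$.

\begin{lemma}\label{lemma7}
Let $u$ be radial on $O$ about $p$, let $y\in O$, and let $T\subset T_yM$ be a $k$-dimensional subspace containing $\exp_y^{-1}p$. Then $T$ is the tangent space of a closed submanifold $\Pi$ of $O$ which is totally geodesic for $g_u$.
\end{lemma}
\begin{proof}
Transport $T$ along the radial geodesic to a subspace $V\subset T_pM$. Let $\Pi$ be the part of $O$ corresponding to $V$ in normal coordinates at $p$. Since $g_0$ has constant curvature, $\Pi$ is totally geodesic for $g_0$ and $T_y\Pi=T$. The conformal change alters the second fundamental form by a multiple of the normal component of $\nabla u$. This component is zero, because $\nabla u$ is radial.
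\end{proof}

\subsection{Transversality argument}
Suppose that $\{O_\beta\}$ is a finite open cover of $\{\dist(\cdot,\Omega)\le2\alpha\}$, and that $u$ is radial on $O_\beta$ about $p_\beta$. Let $\mathcal B$ now be the bundle of triples $(y,\nu,S)$, where $\nu\in S_yM$ and $S$ is a symmetric operator on $\nu^\perp$. Orthogonality and symmetry mean the same for $g_0$ and $g_u$.

We call $(y,\nu,S)$ \emph{good} if, for each $\beta$ with $y\in O_\beta$, there is a subspace $W\subset\nu^\perp$ with
\begin{equation}\label{N1}
\dim W=k-1,\qquad\exp_y^{-1}p_\beta\in\R\nu\oplus W,\qquad W+SW=\nu^\perp .
\end{equation}
The remaining triples form a thin set. Indeed, away from the thin set where $\nu$ is parallel to $\exp_y^{-1}p_\beta$, we can locally choose $W$ smoothly in $(y,\nu)$ with the first two properties. The third then fails only on a thin set, by Lemma \ref{lemma2} with $T=W\oplus W$ and the argument of Lemma \ref{lemma3}.

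For $x\in\Omega$ and $0<d_u(x,y)<2\alpha$, put $\Phi_u(x,y)=(y,\nu,S)$. Here $\nu$ is the direction of the gradient of $d_u(x,\cdot)$ at $y$, and $S$ is the $g_u$-Hessian of this function, as an operator on $\nu^\perp$. We call the pair $(x,y)$ good if $\Phi_u(x,y)$ is good.

\begin{lemma}\label{lemma8}
Let $\theta\in S_xM$, and let $J$ be a compact interval with $\gamma^u_\theta(J)\subset O_\beta$. Suppose that $(x,\gamma_\theta^u(t_0))$ is good for some $t_0\in\intr J$ with $0<|t_0|<2\alpha$. Then there is a $k$-dimensional submanifold $\Pi$ such that, for every neighborhood $\mathcal V$ of $\theta$, the set
\[\pi\{\theta'\in\mathcal V:\gamma^u_{\theta'}(J)\subset\Pi\}\]
is a neighborhood of $x$.
\end{lemma}
\begin{proof}
Reversing time if necessary, assume $t_0>0$. Write $\gamma=\gamma_\theta^u$ and $y=\gamma(t_0)$. Take $W$ from \eqref{N1}, and let $\Pi$ be given by Lemma \ref{lemma7} with $T=\R\nu\oplus W$. We claim that the $g_u$-exponential map, restricted to $T\Pi$, is a submersion to $M$ at $(y,-t_0\gamma'(t_0))$.

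Since $\Pi$ is totally geodesic, the image of the differential consists of the values $Y(0)$ of the Jacobi fields with $Y(t_0),Y'(t_0)\in T$. Tangential fields give the direction $\gamma'(0)$. The normal fields that vanish at $0$ are exactly those with $Y'(t_0)=SY(t_0)$. Given any normal Jacobi field $X$, use \eqref{N1} to write
\[X'(t_0)-SX(t_0)=\eta-S\xi,\qquad\xi,\eta\in W .\]
The field $Y$ with $Y(t_0)=\xi$ and $Y'(t_0)=\eta$ then satisfies $Y(0)=X(0)$. This proves the claim.

So every $x'$ near $x$ is the starting point of a geodesic which is close to $\gamma$ and is tangent to $\Pi$ at a time close to $t_0$. During $J$ this geodesic stays in $O_\beta$, and therefore in $\Pi$.
\end{proof}

\subsection{Auxiliary perturbations}
Let $m=\binom{d+2}{3}$, the dimension of the space of cubic forms in $d$ variables. We surround most points by $m$ nested shells whose centers are in general position. The \emph{hole} of a shell is the open ball that it surrounds.

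\begin{lemma}\label{lemma9}
Let $G_0\subset\Omega$ be open and let $\rho_0,\eta>0$. There are finitely many disjoint shells in $G_0$, and an open set $G\subset G_0$ disjoint from them with $|G_0\setminus G|<\eta$, such that each $x\in G$ has the following properties.

$\mathrm{I}.$ It lies in the holes of $m$ nested shells. The outermost has outer radius $\rho<\rho_0$, and the concentric closed ball of radius $3\rho$ lies in $G_0$.

$\mathrm{II}.$ If $p_1,\ldots,p_m$ are the centers of these shells and $e_i(x)=\exp_x^{-1}p_i$, then the tensors $e_i(x)^{\otimes3}$ are linearly independent. In other words, no nonzero cubic form on $T_xM$ vanishes at all the $e_i(x)$.
\end{lemma}
\begin{proof}
We may assume that $\rho_0$ is small. We construct open sets $G_0\supset G_1\supset\cdots\supset G_m=G$ such that each point of $G_i$ lies in the holes of $i$ nested shells, with $e_1(x)^{\otimes3},\ldots,e_i(x)^{\otimes3}$ independent.

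By Vitali's covering theorem, all but $\eta/2m$ of the measure of $G_{i-1}$ is covered by finitely many disjoint closed balls of radius less than $\rho_0$ whose triples lie in $G_{i-1}$. In each ball take a shell along the boundary, so thin that the new shells have total measure less than $\eta/2m$.

Let $D$ be one of the new holes, with center $p_i$. Since $D$ is connected, the earlier centers $p_1,\ldots,p_{i-1}$ are the same for all its points. Cubes span the symmetric $3$-tensors, so there is a unit vector $\omega\in T_{p_i}M$ with $\omega^{\otimes3}$ outside the span of the $e_j(p_i)^{\otimes3}$, $j<i$. For $x=\exp_{p_i}(-s\omega)$ we have $e_i(x)/s\to\omega$ as $s\to0$. Hence the Gram determinant of $e_1(x)^{\otimes3},\ldots,e_i(x)^{\otimes3}$ is not identically zero on $D$. It is real analytic, so its zeros have measure zero. Let $G_i$ be the union of the new holes with these zeros removed.
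\end{proof}

\subsection{A key lemma}
The following plays the role of Lemma \ref{lemma5}.

\begin{lemma}\label{lemma10}
Let $u\in\mathcal R$, let $B\subset\Omega\setminus\supp u$ be compact, and let $0<r<\alpha$ and $\eta>0$. There are $v\in\mathcal R$ arbitrarily close to $u$, a cover $\{O_\beta\}$ for $v$ as in Section 3.2, and a compact set $B'\subset B\setminus\supp v$ with $|B\setminus B'|<3\eta$, with the following property. For every $x\in B'$, the pair $(x,y)$ is good for $v$ for almost every $y$ with $r<d_v(x,y)<\alpha$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lemma9} with $G_0=\Omega\setminus\supp u$ and $\rho_0<r/8$. Take $\rho_0$ so small that balls of radius at most $4\rho_0$ centered in $\Omega$ are strictly convex. Choose a compact set $B_1\subset B\cap G$ with $|B\setminus B_1|<2\eta$.

For each shell $\{\rho_1\le\dist(\cdot,p)\le\rho_2\}$, choose two nonzero functions $\varphi_1,\varphi_2\ge0$ in $C_c^\infty((\rho_1,\rho_2))$, with the support of $\varphi_1$ strictly to the left of that of $\varphi_2$. Let $\psi_\mu$ list all the resulting functions $\varphi_n(\dist(\cdot,p))$, and put $u_a=u+\sum a_\mu\psi_\mu$. For small $a$ we have $u_a\in\mathcal R$, and one cover $\{O_\beta\}$, with one choice of the $p_\beta$, serves for all $a$. We claim that
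\begin{equation}\label{N2}
(a,x,y)\longmapsto\Phi_{u_a}(x,y)\in\mathcal B
\end{equation}
is a submersion at $(0,x,y)$ whenever $x\in B_1$ and $r/2\le d_u(x,y)\le3\alpha/2$.

By varying $x$ and $y$ we can move $(y,\nu)$ freely, since $x$ is obtained from $(y,\nu)$ by following the geodesic backwards. So it suffices to show that varying $a$ can move $S$ freely, while keeping $\nu$ fixed to first order.

Let $\theta=\theta(y)\in S_xM$ be the initial direction of the minimizing $g_u$-geodesic $\gamma$ from $x$ to $y$, and let $\rho$ be the radius in property I. Up to time $2\rho$, the curve $\gamma$ stays in $G_0$, so it is a $g_0$-geodesic. After that time it is outside the outermost ball, whose $g_u$-diameter is at most $2\rho$. By convexity, $\gamma$ crosses each of the $m$ shells around $x$ exactly once, and $y$ lies outside all of them.

Let $\psi=\varphi(\dist(\cdot,p_i))$, where $\varphi$ is a linear combination of the two profiles for the $i$-th shell. By the first variation formula, the derivative of $d_{u+s\psi}(x,y)$ at $s=0$ is $f(y)=\int_\gamma\psi$. Write $g_0=d\tau^2+\operatorname{sn}^2\!\tau\,g_{S^{d-1}}$ in polar coordinates about $p_i$. Clairaut's relation gives $|d\tau/dt|^2=1-q_i/\operatorname{sn}^2\!\tau$ along the initial part of $\gamma$, where
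\[q_i(\theta)=\operatorname{sn}^2|e_i|\,\Big(1-\frac{\langle\theta,e_i\rangle^2}{|e_i|^2}\Big),\qquad e_i=e_i(x).\]
Therefore
\[f(y)=F_\varphi\big(q_i(\theta(y))\big),\qquad F_\varphi(q)=\int\frac{\varphi(\tau)\operatorname{sn}\tau}{\sqrt{\operatorname{sn}^2\!\tau-q}}\,d\tau .\]
For $\varphi=\varphi_n$ we have $F'_\varphi>0$, and $F_\varphi''/F_\varphi'$ is a weighted average of the strictly decreasing function $\frac32(\operatorname{sn}^2\!\tau-q)^{-1}$ over $\supp\varphi_n$. This ratio is thus different for $n=1$ and $n=2$. So some combination $\varphi$ has $F_\varphi'=0$ and $F_\varphi''=1$ at $q_i(\theta)$.

For this $\varphi$, the gradient of $f$ at $y$ is zero and its Hessian is $d(q_i\circ\theta)^{\otimes2}$. The metric near $y$ is not changed by $\psi$. Hence $\nu$ is stationary, and the variation of $S$ is the restriction of this Hessian to $\nu^\perp$. As $x$ and $y$ are not conjugate, $d\theta:\nu^\perp\to\theta^\perp$ is an isomorphism. Up to this isomorphism and nonzero factors, the variations obtained are the quadratic forms
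\[\xi\longmapsto\langle\theta,e_i\rangle^2\langle\xi,e_i\rangle^2,\qquad\xi\in\theta^\perp,\quad1\le i\le m .\]
If they did not span, there would be a nonzero quadratic form $Q$ on $\theta^\perp$ with $\langle\theta,e_i\rangle^2Q(e_i^\perp)=0$ for all $i$, where $e^\perp$ is the projection of $e$ to $\theta^\perp$. The nonzero cubic form $\langle\theta,e\rangle Q(e^\perp)$ would then contradict property II. This proves the claim.

By compactness, \eqref{N2} is a submersion for all small $a$ and all $(x,y)$ in a fixed neighborhood of $\{x\in B_1,\ r/2\le d_u(x,y)\le3\alpha/2\}$. The preimage of the triples that are not good has measure zero there. By Fubini's theorem, for almost every small $a$, the function $v=u_a$ has the required property at almost every $x\in B_1$. Let $B'$ be a compact set of such points with $|B_1\setminus B'|<\eta$.
\end{proof}

\subsection{Completion of the proof}
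Call a compact set $\Sigma\subset SM$ \emph{full over $B$} if $\pi(\intr\Sigma)\supset B$.

\begin{lemma}\label{lemma11}
Let $v$ and $B'$ be as in Lemma \ref{lemma10}, let $\Sigma$ be full over $B'$, and let $\eta'>0$. There are a set $\Sigma'\subset\Sigma$, full over $B'$, and an $\eta'$-small set $U$ such that
\[\gamma^v_\theta(t)\in U\qquad\text{for all }\theta\in\Sigma',\ r\le|t|\le\alpha .\]
\end{lemma}
\begin{proof}
Split $\{r\le|t|\le\alpha\}$ into closed intervals $J_1,\ldots,J_N$, so short that each arc $\gamma^v_\theta(J_n)$ with $\pi(\theta)\in\Omega$ lies in one $O_\beta$. Starting from $\mathcal V_0=\intr\Sigma$, we construct open sets $\mathcal V_0\supset\cdots\supset\mathcal V_N$ whose projections contain $B'$. The metric stays fixed throughout.

Let $x\in B'$. The points $\gamma^v_\theta(t)$ with $\theta\in\mathcal V_{n-1}\cap S_xM$ and $t\in\intr J_n$ form a nonempty open subset of $\{r<d_v(x,\cdot)<\alpha\}$. So one of them makes a good pair with $x$. By Lemma \ref{lemma8}, there is a $k$-dimensional submanifold $\Pi_x$ such that every point near $x$ has a direction $\theta'\in\mathcal V_{n-1}$ with $\gamma^v_{\theta'}(J_n)\subset\Pi_x$.

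Since $B'$ is compact, finitely many $\Pi_x$ serve all its points. Enclose them in an $\eta'/N$-small set $U_n$, and put
\[\mathcal V_n=\{\theta\in\mathcal V_{n-1}:\gamma^v_\theta(J_n)\subset U_n\}.\]
This set is open and its projection contains $B'$. Finally, take $U=\bigcup U_n$, and let $\Sigma'$ be a compact subset of $\mathcal V_N$ that is full over $B'$.
\end{proof}

Let $u_0=0$. Choose a compact $B_0\subset\Omega$ with $|\Omega\setminus B_0|<\epsilon/2$, and let $\Sigma_0=\pi^{-1}(\overline\Omega)$. At step $j$, apply Lemmas \ref{lemma10} and \ref{lemma11} with $r=2^{-j}\alpha$, $3\eta=2^{-j-1}\epsilon$ and $\eta'=2^{-j}$. We obtain $u_j\in\mathcal R$ in the interior of $\mathcal U_{j-1}$, a compact set $B_j\subset B_{j-1}\setminus\supp u_j$, a set $\Sigma_j\subset\Sigma_{j-1}$ that is full over $B_j$, and a $2^{-j}$-small set $U_j$. By compactness there is a closed neighborhood $\mathcal U_j\subset\mathcal U_{j-1}$ of $u_j$, of diameter at most $2^{-j}$ in a fixed complete metric, such that
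\begin{equation}\label{N3}
\gamma^v_\theta(t)\in U_j\qquad\text{for all }v\in\mathcal U_j,\ \theta\in\Sigma_j,\ 2^{-j}\alpha\le|t|\le\alpha .
\end{equation}

Let $u=\lim u_j$ and $B=\bigcap B_j$, and define $E$ by \eqref{K1}. Then $|\Omega\setminus B|<\epsilon$ and $\mathcal H^h(E)=0$. Each $u_j$ vanishes near $B$, so $u$ vanishes to infinite order on $B$. For $x\in B$, the nested nonempty compact sets $\Sigma_j\cap S_xM$ have a common point $\theta$. If $0<|t|\le\alpha$, then \eqref{N3} gives $\gamma^u_\theta(t)\in U_j$ for all large $j$. Thus $\gamma^u_\theta$ satisfies \eqref{I1}, and Theorem \ref{THM2} is proved.

\end{document}
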